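\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\Indep}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Do}{\mathrm{do}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Id}{\mathrm{Id}}

\title{The $d$-Separation Markov Property and Do-calculus for SDEs with Degenerate or State-dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

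\begin{document}
\maketitle

\begin{abstract}
Feedback makes the causal graph of a system of stochastic differential equations (SDEs) cyclic, and in cyclic graphs $d$-separation need not imply conditional independence. Boeken and Mooij showed that it does for the sample paths of SDEs with nondegenerate additive Brownian noise. We prove the $d$-separation Markov property for two larger classes of Lipschitz systems. In the first, feedback acts through deterministic integrators, as in a drift term, and the additive noise may be degenerate, non-Gaussian or absent. In the second, the diffusion coefficients may depend on the other variables of a cycle, provided that the multiplicative noise is nondegenerate on the coordinates it drives. The first class is closed under marginalisation, and both satisfy the do-calculus in terms of $d$-separation. This answers the three questions on $d$-separation posed by Boeken and Mooij. We also show that the Lipschitz condition cannot be relaxed to H\"older continuity of any order, even for uniquely solvable random ODEs. The full class of Lipschitz semimartingale SDEs remains open.
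\end{abstract}

\section{Introduction}
Systems modelled by stochastic differential equations (SDEs) usually contain feedback, so their causal graphs have cycles. Two separation criteria are in use for such graphs. The criterion of \emph{$\sigma$-separation} \citep{FM17} implies conditional independence under mild solvability conditions, but it never separates two variables on a common cycle. Ordinary \emph{$d$-separation} can separate them, but it is not valid for general cyclic structural causal models \citep{Sp95}. It is plausible that $d$-separation is valid for SDEs, since their time discretisations are acyclic. The difficulty is that conditional independence can be lost in the limit.

\citet{BM26} prove the $\sigma$-separation Markov property and do-calculus for a general Lipschitz class of SDEs. They prove the $d$-separation Markov property for the endogenous variables of $\diff X=\mu(t,X(t))\diff t+\Sigma\,\diff Z$, where $Z$ is a Brownian motion and $\Sigma$ is constant and invertible. In their Section~8.2 they ask for three extensions: a larger class without instantaneous cycles, a class that is closed under marginalisation, and a $d$-separation do-calculus for their additive-noise class. The Markov properties of \citet{MCMK25} and \citet{KKM26} cover general Lipschitz diffusions, but rest on $\sigma$-separation.

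Related conditional independencies are known for interacting particle systems. \citet{LRW19} show that the paths of interacting diffusions form a second-order Markov random field when each diffusion coefficient is invertible and depends only on its own particle. They remark that interaction in the diffusion coefficients seems out of reach of their method. \citet{HRS24} treat Gaussian noises such as fractional Brownian motion, and \citet{GR22} treat jump processes. The results for Brownian and Gaussian noise rely on a Girsanov density with respect to a process without feedback. Such a density is generally unavailable if the noise is degenerate, or if the volatility of one variable depends on another.

\subsection{Contributions}
We replace the density of the solution by a coupling argument, and obtain the following results.
\begin{enumerate}[label=(\roman*)]
\item \emph{Markov property.} We prove the $d$-separation Markov property for Lipschitz systems whose cycles lie in \emph{drift blocks} or \emph{diffusion blocks} (Theorem~\ref{thm:main}). The separated sets may contain exogenous variables, and equations outside cycles may have arbitrary semimartingale integrators.
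\item \emph{Marginalisation.} The subclass without diffusion blocks contains the additive-noise class of \citet{BM26} and is closed under marginalisation (Theorem~\ref{thm:marg}).
\item \emph{Do-calculus.} All three rules hold with $d$-separation (Theorem~\ref{thm:do}). In particular, this proves the conjectured do-calculus for additive noise.
\item \emph{Necessity of regularity.} Unique solvability and the absence of instantaneous cycles do not suffice. The Markov property can fail for bounded drifts that are H\"older of any given order below one (Theorem~\ref{thm:counter}).
\end{enumerate}
The longer proofs are deferred to the appendix.

\subsection{Example: a repressilator with intrinsic noise}
\begin{example}\label{ex:rep}
We modify the repressilator of \citet{EL00}, which is also the running example of \citet{BM26}. For $i\in\{1,2,3\}$ modulo $3$, let the mRNA levels $M_i$ and protein levels $P_i$ satisfy
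\begin{align*}
\diff M_i&=\big(r(P_{i-1})-M_i\big)\diff t+\varepsilon\sqrt{r(P_{i-1})+|M_i|}\;\diff Z_i,\\
\diff P_i&=\beta(M_i-P_i)\,\diff t+\diff U_i,
\end{align*}
where $r(p)=\alpha_0+\alpha/(1+|p|^n)$, the constants are positive and $n\ge1$. The $Z_i$ are Brownian motions and the $U_i$ are arbitrary semimartingales. These processes and the initial values are mutually independent. Apart from self-loops, the causal graph is the cycle
\[
M_1\to P_1\to M_2\to P_2\to M_3\to P_3\to M_1 .
\]
Here $M_1$ and $M_2$ are $d$-separated, but not $\sigma$-separated, by $\{P_1,P_3\}$. The earlier results do not give the corresponding independence: the volatility of $M_i$ depends on $P_{i-1}$, and the protein equations need not contain Brownian noise.
\end{example}

\section{Systems of causal SDEs}\label{sec:sdes}
We use the framework of \citet[Sections 2 and 3]{BM26}. A \emph{system of causal SDEs} $\Dcal$ on $[0,T]$ has a finite set $V$ of endogenous variables and a finite set $W$ of exogenous variables. The $X_w$, $w\in W$, are mutually independent semimartingales. Writing $X=X_{V\cup W}$, each $v\in V$ has an equation
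\[
X_v(t)=f_v(t,X)+\int_0^t g_v(s-,X)\cdot\diff h_v(s,X_W).
\]
The functionals $f_v,g_v,h_v$ are measurable, non-anticipating and c\`adl\`ag in $t$. The integrand $g_v$ and the integrator $h_v$ are vector-valued, and $h_v(\cdot,X_W)$ is a semimartingale. Path spaces carry the Skorokhod topology.

The \emph{augmented causal graph} $G^+(\Dcal)$ on $V\cup W$ has an edge $u\to v$ if one of $f_v,g_v,h_v$ is not constant in $X_u$. The \emph{causal graph} $G(\Dcal)$ on $V$ represents common exogenous parents by bidirected edges. The intervention $\Do(X_B=x_B)$ replaces the equations of $B\subseteq V$ by $X_B=x_B$.

We call the equations of $S\subseteq V$ \emph{Lipschitz} if, for $v\in S$, the functional $f_v$ does not depend on $X_S$ and
\begin{equation}\label{eq:lip}
|g_v(t,x,y)-g_v(t,x',y)|\le K(y)\sup_{s\le t}|x(s)-x'(s)|.
\end{equation}
Here $x,x'$ are paths of $X_S$, $y$ collects the other arguments, and $K$ is finite and measurable. Linear growth follows from \eqref{eq:lip}. By \citet[Theorem 3.1]{PSSS24}, Lipschitz equations have a measurable \emph{solution function}, which returns their a.s.\ unique solution for every adapted c\`adl\`ag input. The \emph{Lipschitz class} of \citet{BM26} consists of the systems in which every strongly connected component is Lipschitz. Its observational and interventional distributions are well-defined. We consider the following subclass.

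\begin{assumption}\label{ass}
There is an ordered partition of $V$ into \emph{blocks}, with no edge from a later block to an earlier one. The equations of each block $S$ are Lipschitz, and $S$ is of one of the following kinds. We write $y$ for the inputs of $S$ from $W$ and from earlier blocks.
\begin{enumerate}[label=(\alph*)]
\item \emph{Single equation.} The block has one element.
\item \emph{Drift block.} For $v\in S$, every component of $g_v$ that depends on $X_S$ has a deterministic integrator. Collecting the other terms in $U_v$, we have
\begin{equation}\label{eq:drift}
X_v(t)=U_v(t,y)+\int_0^t b_v(s-,X_S,y)\cdot\diff h(s),
\end{equation}
where $h$ is a deterministic vector-valued path of finite variation.
\item \emph{Diffusion block.} There is a vector $Z$ of exogenous standard Brownian motions that have no children in earlier blocks and are not part of $y$, such that
\begin{equation}\label{eq:diffusion}
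X_v(t)=U_v(t,y)+\int_0^t b_v(s,X_S(s),y)\,\diff s+\int_0^t\sigma_v(s,X_S(s),y)\cdot\diff Z(s).
\end{equation}
There is a partition $S=N\cup Q$ such that $\sigma_v=0$ for $v\in Q$ and $U_v$ is constant in $t$ for $v\in N$. For every $y$, the smallest eigenvalue of $\sigma_N\sigma_N^\top$ is bounded away from zero on bounded sets of $(t,x)$.
\end{enumerate}
\end{assumption}

A drift block may have path-dependent coefficients, and nothing is assumed about the law of $U_S$. An additive-noise system of \citet{BM26} is one drift block. So is a Lipschitz random ODE, a kinetic Langevin equation with constant noise, or a Lipschitz equation with additive L\'evy noise. Example~\ref{ex:rep} is one diffusion block with $N=\{M_1,M_2,M_3\}$. No moment conditions are imposed.

\section{Marginalisation}\label{sec:marg}
For $L\subseteq V$, the marginalised system $\Dcal_{\mathrm{marg}(L)}$ is obtained by substituting a solution function for $L$ into the remaining coefficients \citep[Section 4]{BM26}. We use the solution function that is constructed block by block.

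\begin{theorem}\label{thm:marg}
If $\Dcal$ satisfies Assumption~\ref{ass} without diffusion blocks, then so does $\Dcal_{\mathrm{marg}(L)}$, for every $L\subseteq V$.
\end{theorem}

The results below therefore hold for such a marginalised system in its own causal graph. This graph can be sparser than the latent projection of $G(\Dcal)$ when dependencies cancel.

\section{Graphical Markov properties}\label{sec:markov}
A walk is \emph{open} given $C$ if its non-colliders, including its endpoints, lie outside $C$, and its colliders lie in the set $\Anc(C)$ of ancestors of $C$, which includes $C$. We write $A\perp^d B\mid C$ if there is no open walk from $A$ to $B$. For subsets of $V$, this relation is the same in $G(\Dcal)$ and $G^+(\Dcal)$.

\subsection{A $d$-separation Markov property for drift and diffusion blocks}
A $d$-separation divides the system into two sides that interact only through the conditioned variables. We first isolate this situation within a block.

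\begin{definition}[Split block]
A \emph{split} of a drift or diffusion block $S$ consists of a partition $S=S^1\cup S^2$, a set $C\subseteq S$, and random elements $\omega_0,\omega_1,\omega_2$ of Polish spaces. We require that $\omega_0$ is a function of each $\omega_i$ and that $\omega_1\Indep\omega_2\mid\omega_0$. For a diffusion block we also partition $Z=(Z^1,Z^2)$ and require $Z$ to be independent of $(\omega_1,\omega_2)$. The equations of $S^i$ must involve only $\omega_i$, $X_{S^i}$, $X_C$ and, for a diffusion block, $Z^i$.
\end{definition}

\begin{proposition}\label{prop:drift}
In a split drift block, $(\omega_1,X_{S^1})\Indep(\omega_2,X_{S^2})\mid\omega_0,X_C$.
\end{proposition}

\begin{proposition}\label{prop:diffusion}
In a split diffusion block, $(\omega_1,Z^1,X_{S^1})\Indep(\omega_2,Z^2,X_{S^2})\mid\omega_0,X_C$.
\end{proposition}

Independent parties remain conditionally independent given any finite sequence of messages that they exchange. This is the rectangle property of communication protocols \citep{KN97}. We cannot simply use the Euler scheme as the sequence of messages, because its law may be singular to that of the solution, and its paths may reveal more than $X_C$ does. Instead we condition on a noisy observation $Y$ of the true path $X_C$. Each side runs an Euler scheme in which the variables of the other side are estimated from $Y$. The added noise conceals the resulting error, as in the Gaussian mechanism of differential privacy \citep{DR14}. Hence $Y$ is close in total variation to a finite exchange of messages, and we can then let the noise vanish.

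In a drift block it suffices to let the noise level grow exponentially in time. In a diffusion block the error is a stochastic integral, which a Cameron--Martin shift cannot absorb. There we reveal the normalised driving noise of $X_C$, except during short buffer intervals. During the buffers we steer the Euler scheme back to the solution, in the manner of generalised couplings \citep{Ha02,BKS20}.

The graphical input is the usual moralisation argument \citep{LDLL90}, which does not need acyclicity.

\begin{lemma}\label{lem:moral}
Let $A\perp^d B\mid C$ in a directed graph with vertex set $\Anc(A\cup B\cup C)$. Then the vertices outside $C$ can be partitioned into $H_1\supseteq A\setminus C$ and $H_2\supseteq B\setminus C$ such that each vertex, together with its parents, lies in $H_1\cup C$ or in $H_2\cup C$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\Dcal$ satisfy Assumption~\ref{ass}. Let $A,B,C\subseteq V\cup W$, where $C$ contains none of the Brownian motions $Z$ of the diffusion blocks. Then
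\[
A\perp^d_{G^+(\Dcal)}B\mid C\implies X_A\Indep X_B\mid X_C .
\]
In particular, the $d$-separation Markov property holds in $G(\Dcal)$.
\end{theorem}

\begin{proof}
Discard the variables outside $\Anc(A\cup B\cup C)$. The remaining system satisfies Assumption~\ref{ass}. Take $H_1,H_2$ from Lemma~\ref{lem:moral}, and assign each $v\in V$ to a side $i$ such that $v$ and its parents lie in $H_i\cup C$. We show by induction that
\[
X_{H_1\cap I}\Indep X_{H_2\cap I}\mid X_{C\cap I}
\]
whenever $I$ consists of $W$ and an initial segment of the blocks. For $I=W$ this follows from the independence of the exogenous variables.

Let $S$ be the next block. If $S=\{v\}$ is a single equation on side $i$, then $X_v$ is a function of $X_{(H_i\cup C)\cap I}$. It can therefore be added to side $i$ or to the conditioning set.

Otherwise put $\omega_0=X_{C\cap I}$ and $\omega_i=X_{(H_i\cup C)\cap I}$. If $S$ is a diffusion block, omit its Brownian motions from $\omega_i$, and collect those in $H_i$ into $Z^i$. They are independent of $(\omega_1,\omega_2)$, since they are not ancestors of earlier blocks. Together with $C\cap S$ and the assignment to sides, this defines a split. Proposition~\ref{prop:drift} or~\ref{prop:diffusion} completes the induction step.
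\end{proof}

In Example~\ref{ex:rep} we obtain $M_1\Indep M_2\mid P_1,P_3$. The theorem also gives the Markov random field property of \citet{LRW19} with interaction in the diffusion coefficients, for finite Lipschitz systems.

\begin{corollary}
On a finite undirected graph, let $\diff X_v=b_v\diff t+\sigma_v\diff Z_v$, with independent initial values and Brownian motions. Suppose that $b_v$ and $\sigma_v$ are Lipschitz functions of the current values of $X_v$ and its neighbours, and that $\sigma_v$ has no zeros. Then, for every set $A$, the paths in $A$ are independent of those at distance greater than two from $A$, given those at distance one or two.
\end{corollary}

\begin{proof}
The system is one diffusion block without bidirected edges. Every walk between the two sets contains an edge joining two conditioned vertices, and the tail of this edge blocks the walk.
\end{proof}

\subsection{Failure without the Lipschitz condition}
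A system has \emph{no instantaneous cycles} if no $f_v$ depends on the strongly connected component of $v$. The next result shows that this condition and unique solvability do not imply the Markov property. The construction realises a static feedback model of the type considered by \citet{Sp95} in the germ of a differential equation at time zero. The obstruction is a Jacobian that does not factorise, as in \citet{AFN95}.

\begin{theorem}\label{thm:counter}
Let $\theta\in(0,1)$ and $\varepsilon>0$. There is a system of random ODEs without instantaneous cycles, uniquely solvable with respect to every subset of its variables, that violates the $d$-separation Markov property. Its drift is bounded, continuous and $\theta$-H\"older in the state. At time $t>0$, the drift is $(\varepsilon/t)$-Lipschitz in the variables of the cycle.
\end{theorem}

\begin{proof}
Choose $p\ge2$ with $1-1/p\ge\theta$, and $\lambda\in(0,1/2]$ with $p\lambda\le\varepsilon$. Let $\chi$ be truncation to $[-1,1]$. Take independent exogenous constants, with $E_1,E_2$ uniform on $\{0,1\}$ and $E_3,E_4$ uniform on $[0,1/2]$. Put $X_1=E_1$, $X_2=E_2$, $X_3(0)=X_4(0)=0$ and
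\begin{align*}
\dot X_3(t)&=pt^{p-1}\big[\chi(E_3)+\lambda\,\chi(X_1(t))\,\chi(X_4(t)/t^p)\big],\\
\dot X_4(t)&=pt^{p-1}\big[\chi(E_4)+\lambda\,\chi(X_2(t))\,\chi(X_3(t)/t^p)\big],
\end{align*}
with drift zero at $t=0$. The regularity claims follow from
\[
t^{p-1}\big|\chi(x/t^p)-\chi(x'/t^p)\big|\le\min\big(2t^{p-1},|x-x'|/t\big)\le2|x-x'|^{1-1/p}.
\]
For arbitrary inputs $X_1,X_2$, the functions $z_v(t)=X_v(t)/t^p$, $v=3,4$, of any solution are bounded. The integral equations for them form a $\lambda$-contraction in the supremum norm. Picard iteration thus gives a unique, measurable and non-anticipating solution. Subsets that do not contain both $3$ and $4$ are solved by direct integration.

The solution of the whole system is $X_v(t)=z_vt^p$, where the constants $z_3,z_4\in[0,1]$ satisfy
\[
z_3=E_3+\lambda E_1z_4,\qquad z_4=E_4+\lambda E_2z_3.
\]
Given $(E_1,E_2)$, the density of $(z_3,z_4)$ near $(1/4,1/4)$ equals $4(1-\lambda^2E_1E_2)$. On an event of positive probability, the conditional law of $(E_1,E_2)$ given $(X_3,X_4)$ therefore has weights proportional to $(1,1,1,1-\lambda^2)$. This is not a product law. Yet the graph is $1\to3\rightleftarrows4\leftarrow2$, in which $1\perp^d2\mid\{3,4\}$.
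\end{proof}

\section{Do-calculus}\label{sec:do}
For $B\subseteq V$, let $G_B$ be $G(\Dcal)$ with an additional vertex $R_v$ and edge $R_v\to v$ for each $v\in B$. The following rules are those of \citet[Section 6]{BM26}, with the same absolute continuity conditions, and with $d$-separation in place of $\sigma$-separation.

\begin{theorem}\label{thm:do}
Let $\Dcal$ satisfy Assumption~\ref{ass}, and let $A,B,C\subseteq V$ be pairwise disjoint.
\begin{enumerate}
\item If $A\perp^d_{G(\Dcal)}B\mid C$, then $\PP(X_A\mid X_B,X_C)=\PP(X_A\mid X_C)$ holds $\PP(X_B,X_C)$-a.s.
\item Suppose that $A\perp^d_{G_B}R_B\mid B\cup C$, and that $\PP(X_C\mid X_B=x_B)\ll\PP(X_C\mid\Do(X_B=x_B))$ for $\PP(X_B)$-almost all $x_B$. Then
\[
\PP(X_A\mid\Do(X_B),X_C)=\PP(X_A\mid X_B,X_C)\qquad\PP(X_B,X_C)\text{-a.s.}
\]
\item Suppose that $A\perp^d_{G_B}R_B\mid C$. Then, for every $x_B$ with $\PP(X_C)\ll\PP(X_C\mid\Do(X_B=x_B))$,
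\[
\PP(X_A\mid\Do(X_B=x_B),X_C)=\PP(X_A\mid X_C)\qquad\PP(X_C)\text{-a.s.}
\]
\end{enumerate}
\end{theorem}

In Example~\ref{ex:rep} we have $M_2\perp^d R_{P_1}\mid P_1,P_3$. Subject to its absolute continuity condition, Rule~2 gives $\PP(M_2\mid\Do(P_1),P_3)=\PP(M_2\mid P_1,P_3)$. The $\sigma$-separation rule does not apply here, since all three variables lie on the cycle.

\section{Discussion}
The $d$-separation Markov property of cyclic SDEs does not require a density on path space. Lipschitz regularity can take its place, and Theorem~\ref{thm:counter} shows that this regularity cannot be weakened much. Causal discovery methods that assume the $d$-separation Markov property and faithfulness can thus be applied to the systems of Assumption~\ref{ass}, given a conditional independence oracle.

\subsection{Limitations and open problems}
The natural final statement would be Theorem~\ref{thm:main} for the entire Lipschitz class. We have neither proved nor disproved it. The missing cases are cycles in which a random integrator multiplies a function of the cycle, outside the setting of \eqref{eq:diffusion}. They include singular multiplicative diffusion matrices, path-dependent volatilities and state-dependent jumps at random times. Our steering argument needs a nondegenerate Brownian motion in every direction in which the error is a stochastic integral. We also do not recover the results of \citet{LRW19} for non-Lipschitz drifts or infinite graphs.

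\appendix
\section{Proofs of Section~\ref{sec:marg}}
\begin{proof}[Proof of Theorem~\ref{thm:marg}]
We use the nonempty sets $S\setminus L$, in their original order, as blocks. Inductively, the eliminated variables of earlier blocks are measurable non-anticipating functions of the retained inputs. Substituting them only changes the argument $y$. This settles the single equations.

Let $S$ be a drift block, and let $a(t)$ be $t$ plus the total variation of $h$ on $[0,t]$. Fix $y$ and a path $x$ of $X_{S\setminus L}$. Picard iteration gives a unique solution $\Phi(x,y)$ of the equations \eqref{eq:drift} for $S\cap L$, measurable and non-anticipating in its arguments. By Gr\"onwall's inequality for the measure $\diff a$,
\[
\sup_{s\le t}|\Phi(x,y)(s)-\Phi(x',y)(s)|\le e^{cK(y)a(T)}\sup_{s\le t}|x(s)-x'(s)|,
\]
where $c$ depends only on $|S|$. Hence the substituted coefficients $b_v(t,x,\Phi(x,y),y)$ again satisfy \eqref{eq:lip}. The terms that did not depend on $X_S$ do not depend on $X_{S\setminus L}$ after substitution, and the integrators are unchanged. So $S\setminus L$ is a drift block.
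\end{proof}

\section{Proofs of Section~\ref{sec:markov}}
\begin{proof}[Proof of Lemma~\ref{lem:moral}]
Join two vertices outside $C$ if they are adjacent or have a common child. Let $H_1$ be the union of the resulting components that meet $A$, and let $H_2$ be the rest. It suffices to show that $H_1$ does not meet $B$.

If it does, there is a walk from $A$ to $B$ whose non-colliders all lie outside $C$. Choose one with the fewest colliders outside $\Anc(C)$. Any such collider has a directed path to $A$ or to $B$, and this path avoids $C$. Using it in place of the corresponding end of the walk would reduce the number of these colliders. So there are none, and the walk is open, a contradiction.
\end{proof}

\subsection{Three lemmas}
Call $Y=(Y_0,\dots,Y_k)$ a \emph{finite exchange} between $\Xi_1$ and $\Xi_2$ if, for each $j\ge1$, the message $Y_j$ is a measurable function of $(\Xi_{i_j},Y_0,\dots,Y_{j-1})$, where $i_j\in\{1,2\}$ is fixed in advance.

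\begin{lemma}\label{lem:exchange}
If $\Xi_1\Indep\Xi_2\mid Y_0$ and $Y$ is a finite exchange between them, then $\Xi_1\Indep\Xi_2\mid Y$.
\end{lemma}
\begin{proof}
Suppose that $\Xi_1\Indep\Xi_2\mid Y'$ and that $Y''$ is a function of $(\Xi_1,Y')$. Then $(\Xi_1,Y'')\Indep\Xi_2\mid Y'$, so $\Xi_1\Indep\Xi_2\mid Y',Y''$ by weak union. Use symmetry and induction.
\end{proof}

The next lemma extends the closedness of conditional independence under total variation limits \citep{La24}. See \citet{Go94} for related limits of conditional expectations.

\begin{lemma}\label{lem:limit}
Let $\Xi=(\Xi_1,\Xi_2)$ and $\Theta$ take values in Polish spaces. Suppose that there are random elements $\Xi^n=(\Xi^n_1,\Xi^n_2)$ and $Y_n$ such that:
\begin{enumerate}[label=(\roman*)]
\item $Y_n\Indep\Xi\mid\Theta$, and there are functions of $Y_n$ that converge to $\Theta$ in probability;
\item $\Xi^n\to\Xi$ in probability;
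\item the law of $(\Xi^n_1,\Xi^n_2,Y_n)$ is within total variation distance $o(1)$ of a law $\QQ_n$ under which the first two coordinates are conditionally independent given the third.
\end{enumerate}
Then $\Xi_1\Indep\Xi_2\mid\Theta$.
\end{lemma}
\begin{proof}
Let $\varphi$ be continuous with $|\varphi|\le1$, and write $\bar\varphi(\Theta)=\EE[\varphi(\Xi)\mid\Theta]$. By (i), $\EE[\varphi(\Xi)\mid Y_n]=\EE[\bar\varphi(\Theta)\mid Y_n]$. Approximating $\bar\varphi$ in $L^1$ by bounded continuous functions shows that this converges to $\bar\varphi(\Theta)$ in $L^1$. By (ii), so does $\EE[\varphi(\Xi^n)\mid Y_n]$.

Let $q_n(Y_n)$ be a version, bounded by one, of the corresponding conditional expectation under $\QQ_n$. For every function $s$ with $|s|\le1$, the variable $s(Y_n)(\varphi(\Xi^n)-q_n(Y_n))$ has mean zero under $\QQ_n$. By (iii), its mean under the true law is $o(1)$, uniformly in $s$. Hence $q_n(Y_n)\to\bar\varphi(\Theta)$ in $L^1$.

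Apply this to $\varphi_1(\Xi_1)$, $\varphi_2(\Xi_2)$ and their product. The three functions $q_n$ satisfy the product identity outside a set of probability $o(1)$. So the conditional covariance of $\varphi_1(\Xi_1)$ and $\varphi_2(\Xi_2)$ given $\Theta$ vanishes.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\xi$ be a Brownian motion on a bounded interval, in a filtration in which $\omega$ is known at time zero. Let $\vartheta$ be progressively measurable, with finite \emph{energy} $\mathcal E=\int|\vartheta|^2$. For every $\varepsilon>0$, the laws of $(\omega,\xi+\int_0^\cdot\vartheta)$ and $(\omega,\xi)$ are within total variation distance $\PP(\mathcal E>\varepsilon)+\sqrt\varepsilon/2$.
\end{lemma}
\begin{proof}
Stop $\vartheta$ when its energy reaches $\varepsilon$. This changes the shifted path with probability at most $\PP(\mathcal E>\varepsilon)$. By Girsanov's theorem there is a measure $\QQ$ under which the stopped shift of $\xi$ is a Brownian motion independent of $\omega$, and $\omega$ keeps its law. The relative entropy of $\PP$ with respect to $\QQ$ is at most $\varepsilon/2$. Pinsker's inequality gives the claim.
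\end{proof}

The lemma also covers finitely many standard Gaussian vectors that are drawn at fixed times and shifted by amounts known before they are drawn. Indeed, each can be represented as a Brownian increment over an inserted unit interval. Its shift then contributes its squared norm to the energy.

In both propositions we apply Lemma~\ref{lem:limit} with $\Xi_i=(\omega_i,X_{S^i})$ and $\Theta=(\omega_0,X_C)$. We suppress the dependence of the coefficients on $\omega=(\omega_1,\omega_2)$. All auxiliary noise is independent of the system.

\subsection{Drift blocks}
\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let $a(t)$ be $t$ plus the total variation of $h$ on $[0,t]$. Put $\bar T=a(T)$ and $\tau(r)=\inf\{t:a(t)\ge r\}$. Write $\diff h=\phi\,\diff a$ with $|\phi|\le1$. For bounded measurable $F$,
\[
\int_0^tF\cdot\diff h=\int_0^{a(t)}(F\cdot\phi)(\tau(r))\,\diff r.
\]

\paragraph{Step 1: The observation and the Euler scheme.}
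Fix $\varepsilon,\Lambda>0$ and let $\xi$ be a Brownian motion in $\mathbb R^C$. Define
\[
\rho(r)=\varepsilon e^{\Lambda r},\qquad\zeta(r)=\int_0^r\rho\,\diff\xi,\qquad\tilde X_C=X_C+\zeta\circ a,\qquad Y=(\omega_0,\tilde X_C).
\]
For $\zeta^*(r)=\sup_{u\le r}|\zeta(u)|$, Doob's inequality gives
\begin{equation}\label{eq:doob}
\EE\,\zeta^*(r)^2\le2|C|\,\rho(r)^2/\Lambda .
\end{equation}
Take a grid of mesh $\kappa$ on $[0,T]$, and let $\underline s$ be the last grid point strictly before $s>0$. For $v\in S^i$ define recursively
\[
\hat X_v(t)=U_v(t)+\int_0^t\hat b_v(s)\cdot\diff h(s),\qquad\hat b_v(s)=b_v\big(\underline s,\hat X_{S^i},\tilde X_{C\setminus S^i}\big).
\]

\paragraph{Step 2: The error.}
We have $\hat X(t)-X(t)=\int_0^{a(t)}\Gamma(r)\,\diff r$, where
\[
\Gamma_v(r)=\big(\hat b_v(s)-b_v(s-,X_S)\big)\cdot\phi(s),\qquad s=\tau(r).
\]
Since $a(\underline s)<r$, the process $\Gamma$ is progressively measurable with respect to $(\omega,\xi)$. By \eqref{eq:lip},
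\[
|\Gamma(r)|\le cK\Big(\int_0^r|\Gamma|+\zeta^*(r)\Big)+\eta(r),\qquad\eta(r)=|b(\underline s,X_S)-b(s-,X_S)|,
\]
where $c$ depends only on $|S|$. As $b(\cdot,X_S)$ is c\`adl\`ag, $\int_0^{\bar T}\eta^2\to0$ a.s.\ when $\kappa\to0$. Gr\"onwall's inequality and the monotonicity of $\zeta^*$ give
\[
|\Gamma(r)|\le K'\Big(\zeta^*(r)+\eta(r)+\int_0^{\bar T}\eta\Big).
\]
Here $K'$ is a finite random variable that does not depend on $\varepsilon,\Lambda,\kappa$. Take $\Lambda=n$ and $\varepsilon=e^{-n\bar T}/n$, and then take $\kappa$ so small that $\varepsilon^{-2}\int\eta^2\to0$ in probability as $n\to\infty$. By \eqref{eq:doob},
\begin{equation}\label{eq:energy}
\int_0^{\bar T}|\Gamma|^2/\rho^2\longrightarrow0\quad\text{in probability}.
\end{equation}
Since $\rho\le1/n$, both $\hat X-X$ and $\tilde X_C-X_C$ tend to zero uniformly in probability. This gives conditions (i) and (ii) of Lemma~\ref{lem:limit}, with $\Xi^n_i=(\omega_i,\hat X_{S^i})$.

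\paragraph{Step 3: The exchange.}
Put $\hat\xi=\xi-\int_0^\cdot\Gamma_C/\rho$. Then
\[
\tilde X_C(t)=\hat X_C(t)+\int_0^{a(t)}\rho\,\diff\hat\xi ,
\]
where the integral is defined pathwise by integration by parts. Let $\hat\xi^i$ denote the coordinates of $\hat\xi$ in $C\cap S^i$. On each grid cell, $\hat X_{S^i}$ and $\tilde X_{C\cap S^i}$ are fixed functions of $(\omega_i,\hat\xi^i)$ and of $\tilde X_C$ up to the beginning of the cell. At time zero they are functions of $\omega_i$.

Thus $Y$ is a finite exchange between $(\omega_1,\hat\xi^1)$ and $(\omega_2,\hat\xi^2)$, and $\hat X_{S^i}$ is a function of $(\omega_i,\hat\xi^i,Y)$. If $\hat\xi$ were a Brownian motion independent of $\omega$, Lemma~\ref{lem:exchange} would give $\Xi_1^n\Indep\Xi_2^n\mid Y$. By \eqref{eq:energy} and Lemma~\ref{lem:shift}, the law of $(\omega,\hat\xi)$ is within total variation distance $o(1)$ of that product law. This gives condition (iii).
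\end{proof}

\subsection{Diffusion blocks}
\begin{proof}[Proof of Proposition~\ref{prop:diffusion}]
Rescale time so that $T=1$. We use a filtration in which $\omega$ is known at time zero. A stochastic integral with c\`adl\`ag integrand is a limit in probability of Riemann sums, so it is a.s.\ a function of its integrand and integrator.

\paragraph{Step 1: A square diffusion matrix.}
Order $N^i=N\cap S^i$ with the elements of $C$ first. Let $\sigma^i$ be the matrix of coefficients of $Z^i$ in the equations of $N^i$. Let $\bar\sigma^i$ be the lower triangular Cholesky factor of $\sigma^i\sigma^{i\top}$. Along the solution, $O^i=(\bar\sigma^i)^{-1}\sigma^i$ has orthonormal rows. With additional independent Brownian motions $Z^i_\circ$, put
\[
\bar Z^i=\int O^i\diff Z^i,\qquad\check Z^i=\int(\Id-O^{i\top}O^i)\,\diff Z^i+\int O^{i\top}\diff Z^i_\circ .
\]
By L\'evy's characterisation, $(\bar Z^1,\bar Z^2,\check Z^1,\check Z^2)$ is a standard Brownian motion independent of $\omega$. The process $X_S$ solves \eqref{eq:diffusion} with $\bar\sigma^i\diff\bar Z^i$ in place of $\sigma^i\diff Z^i$. The new coefficients are locally Lipschitz, so $X_S$ is a function of $(\omega,\bar Z^1,\bar Z^2)$. Moreover,
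\[
\diff\bar Z^i=(\bar\sigma^i)^{-1}(\diff X_{N^i}-b_{N^i}\diff t),\qquad\diff Z^i=O^{i\top}\diff\bar Z^i+(\Id-O^{i\top}O^i)\,\diff\check Z^i .
\]
So $Z^i$ is a function of $(\Xi_i,\Theta,\check Z^i)$. Since $\check Z^1$, $\check Z^2$ and $(\omega,X_S)$ are independent, it suffices to prove $\Xi_1\Indep\Xi_2\mid\Theta$.

\paragraph{Step 2: Localisation and removal of the drift.}
Fix $R\ge1$ and modify the coefficients of side $i$ as follows. Truncate each state coordinate to $[-R,R]$. Before taking the Cholesky factor, project $\sigma^i\sigma^{i\top}$ onto the convex set of matrices $\succeq\Id/R$. If the Lipschitz constant of the original coefficients of side $i$, or their supremum in $t$ at state zero, exceeds $R$, use zero drift and $\bar\sigma^i=\Id$ instead. This last event depends only on $\omega_i$, so the split is preserved.

The modified coefficients are bounded and Lipschitz with deterministic constants, and $\bar\sigma^i$ has a bounded inverse. By pathwise uniqueness, the modified solution driven by $(\bar Z^1,\bar Z^2)$ equals $X_S$ with probability tending to one as $R\to\infty$. By Lemma~\ref{lem:limit} with $Y_n=\Theta$ and $\Xi^n=\Xi$, it suffices to treat the modified system.

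Next, remove the drift of $X_N$ by Girsanov's theorem. This does not change the law of $\omega$. The density of the old measure with respect to the new one is $F_1F_2$, where
\[
F_i=\exp\Big(\int_0^1\vartheta^i\cdot(\bar\sigma^i)^{-1}\diff X_{N^i}-\frac12\int_0^1|\vartheta^i|^2\diff t\Big),\qquad\vartheta^i=(\bar\sigma^i)^{-1}b_{N^i}.
\]
Each $F_i$ is a function of $(\Xi_i,\Theta)$. By Bayes' formula, such a density preserves the desired conditional independence.

Renaming, we may therefore assume that
\[
\diff X_N=\sigma\,\diff Z,\qquad X_Q=U_Q+\int_0^\cdot b\,\diff t,
\]
where $\sigma=\mathrm{diag}(\bar\sigma^1,\bar\sigma^2)$ is square and $Z$ is indexed by $N$. Write $C_N=C\cap N$ and $C_Q=C\cap Q$. Let $\varsigma(t)$ be the $C_N\times C_N$ submatrix of $\sigma(t,X_S(t))$. By triangularity,
\[
\diff X_{C_N}=\varsigma\,\diff Z_{C_N}.
\]
The matrix $\varsigma$ is the Cholesky factor of the right derivative of the quadratic variation of $X_{C_N}$. Hence both $\varsigma$ on $[0,1)$ and $Z_{C_N}$ are functions of $X_C$.

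\paragraph{Step 3: The observation.}
We choose parameters in the order $\Lambda,\gamma,m,\delta,\kappa$. Constants $c$ do not depend on them. Let $\Lambda\ge1$ and let $1/\gamma\ge2$ be an integer. Since $\varsigma$ is bounded and c\`adl\`ag, we can choose $m$ such that
\[
\EE\int_0^1|\varsigma(s)-\varsigma(\lfloor ms\rfloor/m)|^2\diff s\le\gamma^6 .
\]
Let $1/\delta$ be a multiple of $m$, and put
\[
t_k=k\delta,\qquad\ell=\gamma^4\delta,\qquad r_k=t_{k+1}-\ell,\qquad\rho(t)=\gamma^{5/2}\sqrt\delta\,e^{\Lambda t}.
\]
The intervals $[r_k,t_{k+1})$ are the \emph{buffers}. The observation $Y$ consists of $\omega_0$ and the following:
\begin{enumerate}[label=(\arabic*)]
\item $\Pi_k=X_{C_N}(t_k)+\gamma^3\sqrt\delta\,\nu_k$ for $0\le k<1/\delta$;
\item $\Sigma_j=\varsigma(j/m)+\gamma^3\nu'_j$ for $0\le j<m$;
\item the increments of $Z_{C_N}$ on each interval $[t_k,r_k]$;
\item $\tilde X_{C_Q}=X_{C_Q}+\int_0^\cdot\rho\,\diff\xi$.
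\end{enumerate}
Here $\xi$ is a Brownian motion, and the $\nu_k$ and $\nu'_j$ have independent standard Gaussian entries. The matrix $\nu'_j$ has entries only in the two diagonal blocks. By Step~2, $Y$ is a function of $\Theta$ and independent noise.

For $t\in[t_k,t_{k+1})$, estimate $X_{C_N}(t)$ by
\[
\tilde X_{C_N}(t)=\Pi_k+\Sigma_{\lfloor mt_k\rfloor}\big(Z_{C_N}(t\wedge r_k)-Z_{C_N}(t_k)\big).
\]
Put $q_k=\EE\int_{t_k}^{t_{k+1}}|\varsigma(s)-\Sigma_{\lfloor ms\rfloor}|^2\diff s$, so that $\sum_kq_k\le c\gamma^6$. The It\^o isometry gives
\begin{equation}\label{eq:e}
\EE|\tilde X_C(t)-X_C(t)|^2\le c\,e(t),\qquad e(t):=\gamma^6\delta+q_k+\ell\,\mathbf 1_{\{t\ge r_k\}}+\rho(t)^2/\Lambda .
\end{equation}
The function $e$ is nondecreasing on each $[t_k,t_{k+1})$.

\paragraph{Step 4: The steered Euler scheme.}
Let $\kappa$ divide $\ell$, and let $\underline t$ be the last multiple of $\kappa$ that is at most $t$. Put
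\[
\eta(t)=\EE\big|(b,\sigma)(\underline t,X_S(\underline t))-(b,\sigma)(t,X_S(t))\big|^2 .
\]
By bounded convergence we can choose $\kappa$ such that $\int_0^1\eta\le\gamma^8\delta$.

Let $\hat b(t)$ and $\hat\sigma(t)$ be the coefficients obtained by evaluating those of side $i$ at $(\underline t,\hat X_{S^i}(\underline t),\tilde X_{C\setminus S^i}(\underline t))$. With $D=\hat X-X_S$, define recursively
\[
\hat X_Q=U_Q+\int_0^\cdot\hat b\,\diff t,\qquad\hat X_N=X_N(0)+\int_0^\cdot\hat\sigma\,\diff Z+\int_0^\cdot u\,\diff t,
\]
where $u=-D_N(r_k)/\ell$ on $[r_k,t_{k+1})$ and $u=0$ outside the buffers.

Write $\mathcal M(s,t)=\int_s^t(\hat\sigma-\sigma)\,\diff Z$ and $r_{-1}=0$. The choice of $u$ gives
\begin{equation}\label{eq:D}
D_N(t)=\begin{cases}\mathcal M(r_{k-1},t),&t\in[t_k,r_k],\\[2pt]\dfrac{t_{k+1}-t}{\ell}\,\mathcal M(r_{k-1},r_k)+\mathcal M(r_k,t),&t\in[r_k,t_{k+1}].\end{cases}
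\end{equation}
Let $\psi(t)=\EE\big[|\hat b-b|^2(t)+|\hat\sigma-\sigma|^2(t)\big]$, which is bounded. By \eqref{eq:D}, the It\^o isometry and Cauchy--Schwarz, $\EE|D(t)|^2\le\int_0^t\psi$. The Lipschitz property and \eqref{eq:e} now yield
\[
\psi(t)\le c\Big(\int_0^t\psi+e(t)+\eta(t)\Big).
\]
Since $\ell^2/\delta=\gamma^8\delta$, we have $\int_0^t(e+\eta)\le c(\gamma^6\delta+\rho(t)^2/\Lambda)\le c\,e(t)$. Gr\"onwall's inequality therefore gives $\psi\le c(e+\eta)$. Integrating this bound, we obtain
\begin{equation}\label{eq:three}
\int_0^1\psi\le c\gamma^5\delta e^{2\Lambda},\qquad\int_{\text{buffers}}\psi\le c\gamma^8\delta e^{2\Lambda},\qquad\int_0^1\frac{\psi}{\rho^2}\le c\Big(\gamma+\frac1\Lambda\Big).
\end{equation}

\paragraph{Step 5: The exchange.}
Let $\hat\varsigma$ be the $C_N\times C_N$ submatrix of $\hat\sigma$. Define the shifted noises
\begin{align*}
\hat Z&=Z+\int_0^\cdot\hat\sigma^{-1}u\,\diff t,&\hat\nu_k&=\nu_k-\frac{D_{C_N}(t_k)}{\gamma^3\sqrt\delta},\\
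\hat\xi&=\xi-\int_0^\cdot\frac{(\hat b-b)_{C_Q}}{\rho}\,\diff t,&\hat\nu'_j&=\nu'_j-\frac{(\hat\varsigma-\varsigma)(j/m)}{\gamma^3}.
\end{align*}
Then $\diff\hat X_N=\hat\sigma\,\diff\hat Z$. Formulas (1)--(4) for $Y$ remain true when $X,\varsigma,Z,\nu,\nu',\xi$ are all replaced by their hatted versions. For (3), this is because $u=0$ outside the buffers.

Give side $i$ the element $\omega_i$ and its own coordinates of the shifted noises. The sides can then generate $Y$ in rounds, after first sending their coordinates of (4) at time zero. At each point of the $\kappa$-grid, they send their parts of (1) if these are due, and then their parts of (2). They next compute $\hat b$ and $\hat\sigma$ for the following cell, and send their parts of (3) and (4) on that cell. Each computation uses only their own data and earlier messages. Thus $Y$ is a finite exchange, and $\hat X_{S^i}$ is a function of $Y$ and the data of side $i$.

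Regard $\nu_k$ as drawn at time $t_k$, and $\nu'_j$ as drawn at time $j/m$, just after the corresponding $\nu_k$. All shifts are then non-anticipating. By \eqref{eq:D} and \eqref{eq:three}, their expected energies satisfy
\begin{align*}
\hat Z:&\quad\frac c\ell\sum_k\EE|\mathcal M(r_{k-1},r_k)|^2\le\frac c\ell\int_0^1\psi\le c\gamma e^{2\Lambda},\\
\hat\nu:&\quad\frac1{\gamma^6\delta}\sum_k\EE|D_{C_N}(t_k)|^2\le\frac1{\gamma^6\delta}\int_{\text{buffers}}\psi\le c\gamma^2e^{2\Lambda},\\
\hat\xi:&\quad\int_0^1\frac{\psi}{\rho^2}\le c\Big(\gamma+\frac1\Lambda\Big),\\
\hat\nu':&\quad\frac{cm}{\gamma^6}\Big(\int_0^1\psi+\gamma^6\delta+\rho(1)^2\Big)\le\frac{cm\delta e^{2\Lambda}}{\gamma}.
\end{align*}
The last line uses that $j/m$ is one of the $t_k$, where the estimation error consists only of the noise in (1) and (4).

\paragraph{Step 6: Conclusion.}
Let $\Lambda\to\infty$. Choose $\gamma$ such that $\gamma e^{2\Lambda}\to0$, then $m$ as in Step~3, and then $\delta$ such that $m\delta e^{2\Lambda}/\gamma\to0$. The total energy tends to zero in mean. Lemmas~\ref{lem:shift} and~\ref{lem:exchange} give condition (iii) of Lemma~\ref{lem:limit} for $\Xi^n_i=(\omega_i,\hat X_{S^i})$.

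By \eqref{eq:D} and Doob's inequality, $\EE\sup_t|D(t)|^2\le c\int_0^1\psi\to0$, which gives condition (ii). Finally, $\tilde X_{C_Q}\to X_{C_Q}$ uniformly in probability. The piecewise linear interpolation of the $\Pi_k$, extended as a constant on the last interval, converges in the same sense to the continuous path $X_{C_N}$. This gives condition (i).
\end{proof}

\section{Proofs of Section~\ref{sec:do}}
\begin{proof}[Proof of Theorem~\ref{thm:do}]
Rule~1 is Theorem~\ref{thm:main}. For the other rules we follow \citet[proof of the do-calculus]{BM26} in randomising the regime. Let $J$ be a new exogenous constant, uniform on $\{0,1\}$. Directly overwriting an equation could destroy the nondegeneracy of a diffusion block, so we use different auxiliary systems. We describe supergraphs of their augmented graphs, which suffices for proving separations.

\paragraph{Rule 2.}
Add an independent copy $X'_W$ of $X_W$, and a copy $X'_v$ of each variable $v\in V\setminus B$. For $v\notin B$, the variable $X_v$ obeys its original equation in $(X_B,X_{V\setminus B},X_W)$, and $X'_v$ obeys the same equation in $(X_B,X'_{V\setminus B},X'_W)$. For $v\in B$, the variable $X_v$ obeys its equation in the first set of arguments if $J=0$, and in the second set if $J=1$. This is a variant of the twin network of \citet{BP94}.

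The new system satisfies Assumption~\ref{ass}. A single equation outside $B$ gives two single equations, and a drift or diffusion block $S$ gives the block $S\cup(S\setminus B)'$ of the same kind. In the diffusion case, for each value of $J$, every row of the diffusion matrix uses either $Z$ or $Z'$. The new covariance matrix is therefore block diagonal, with blocks that are principal submatrices of $\sigma_N\sigma_N^\top$. So the eigenvalue bound persists.

Given $J=0$, the vector $X_V$ has the observational law. Given $J=1$, the pair $(X_B,X'_{V\setminus B})$ solves the original system driven by $X'_W$. In that case $X_B$ has its observational law and is independent of $X_W$. Hence the law of $X_{V\setminus B}$ given $J=1$ and $X_B=x_B$ is the interventional law.

New vertices are adjacent to old ones only through $B$. Suppose that a walk from $A$ to $J$ is open given $B\cup C$, and let $u\in B$ be the vertex at which it first leaves the old vertices. Since $u$ is conditioned on, it is a collider. Replace the rest of the walk by $u\leftarrow R_u$. The ancestors of $B\cup C$ among the old vertices are unchanged, so we obtain an open walk from $A$ to $R_B$. This contradicts the hypothesis.

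Theorem~\ref{thm:main} thus gives $X_A\Indep J\mid X_B,X_C$. Let $\mathsf k(\cdot\mid x_B,x_C)$ be the conditional law of $X_A$, common to both regimes. The regime $J=0$ shows that $\mathsf k$ is a version of $\PP(X_A\mid X_B,X_C)$. The regime $J=1$ shows that, for $\PP(X_B)$-almost all $x_B$,
\[
\mathsf k(\cdot\mid x_B,X_C)=\PP(X_A\mid\Do(X_B=x_B),X_C)\qquad\PP(X_C\mid\Do(X_B=x_B))\text{-a.s.}
\]
By the assumed absolute continuity, this also holds $\PP(X_B,X_C)$-a.s.

\paragraph{Rule 3.}
Fix $x_B$. In the coefficients of every equation, including those of $B$, replace the argument $X_u$ by $(1-J)X_u+Jx_u$ for each $u\in B$. Assumption~\ref{ass} still holds, because the diffusion matrices are only evaluated at different points and $x_B$ is bounded. The law of $X_{V\setminus B}$ is observational given $J=0$ and interventional given $J=1$.

The only new edges point from $J$ to children of $B$. Suppose that a walk from $A$ to $J$ is open given $C$, and stop it at its first visit to $J$. It ends with $v\leftarrow J$, where $v$ is a child of some $u\in B$. As $u\notin C$, replacing this edge by $v\leftarrow u\leftarrow R_u$ gives an open walk from $A$ to $R_B$. This contradicts the hypothesis.

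Theorem~\ref{thm:main} thus gives $X_A\Indep J\mid X_C$. So one kernel is a version of both $\PP(X_A\mid X_C)$ and $\PP(X_A\mid\Do(X_B=x_B),X_C)$. By the assumed absolute continuity, any versions of these two kernels agree $\PP(X_C)$-a.s.
\end{proof}

\end{document}
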